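\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fuzz}{{\ZZ_{(k)}}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Fam}{\mathcal{J}}
\newcommand{\One}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\gest}{\stackrel{st}{\ge}}
\newcommand{\lest}{\stackrel{st}{\le}}
\newcommand{\Weak}[1]{\mathcal{C}^{\mathrm{weak}}_{#1}}
\newcommand{\Strong}[1]{\mathcal{C}^{\mathrm{strong}}_{#1}}
\newcommand{\sw}[1]{\sigma^{\mathrm{weak}}_{#1}}
\newcommand{\sst}[1]{\sigma^{\mathrm{strong}}_{#1}}
\newcommand{\Psh}[1]{\mathcal{P}_{sh}^{#1}}
\newcommand{\Pint}[1]{\mathring{\mathcal{P}}_{sh}^{#1}}

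\title{Stochastic maximality of Shearer's measure and sharp bounds for dominated product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temmel proved that the Bernoulli random fields with a given dependency graph and given marginals dominate a common non-trivial product field exactly in Shearer's region. On an infinite connected graph with marginals $p=1-q$ he obtained the density $q^2$. We raise it to $q(1-q)$ throughout that region, with an inhomogeneous version which is better in every coordinate, and show that $(1+\eta)q$ is impossible for every $\eta>0$. The proof rests on a strengthening of Shearer's lemma: an independent set of zeros of such a field, however it is selected, is stochastically smaller than the zero set of Shearer's measure. We also determine the order of the optimal density as $p\to1$ on every graph of bounded degree; on $\ZZ^d$ this density is $1-\sqrt q+O(q)$. Finally, the jump found by Liggett, Schonmann \& Stacey for $k$-dependent fields on $\ZZ$ has size $(\ln k+O(1))/k$.
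\end{abstract}

\paragraph{Keywords:} stochastic domination, Shearer's measure, Lov\'asz Local Lemma, dependency graph, $k$-dependence, Hall ratio.

\paragraph{MSC 2020:} 60E15 (primary), 60G60, 60K35, 05D40.

\tableofcontents

\section{Introduction}

Renormalisation arguments usually end with a Bernoulli random field (BRF) whose sites are open with probability $p=1-q$ and whose dependencies follow the edges of a graph. One then replaces this field by a stochastically smaller Bernoulli product field (BPF). Two questions arise: for which $p$ is the replacement possible, and how much density does it cost? The first has a complete answer. This paper is about the second.

Liggett, Schonmann \& Stacey \cite{LSS} proved domination on graphs of maximal degree $D$ for $q\le(D-1)^{D-1}/D^D$. Their density is $(D-1)/D^2$ at the end of this range and $1-O(q^{1/D})$ for small $q$. On the $k$-fuzz $\Fuzz$, which joins integers at distance at most $k$, they found the critical $p$ and showed that the dominated density jumps there by at least $k/(k+1)^2$. Temmel \cite{Temmel} identified the admissible marginals on every locally finite graph. They form the region introduced by Shearer \cite{Shearer} for the Lov\'asz Local Lemma and studied in depth by Scott \& Sokal \cite{ScottSokal}. On infinite connected graphs Temmel obtained the density $q^2$ in the whole region. He also bounded the jump on $\Fuzz$ from above by $(1+o(1))\ln k/k$. Positively associated fields were later treated by K\"ohler-Schindler \& Sulser \cite{KSS}. Without such an extra hypothesis, the bounds of \cite{LSS,Temmel} are the best general ones known to us.

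Both \cite{LSS} and \cite{Temmel} thin the given field independently, following Antal \& Pisztora \cite{AP}, and estimate the conditional probabilities of the result. This yields a product of two small factors, one from the thinning and one from the conditioning. We first prove that Shearer's measure is extremal for a whole family of monotone events. This lets us replace all the fields at once by a single explicit one, in which the two losses can be played off against each other. The outcome is the density $pq$ in place of $q^2$, which is optimal to first order among bounds that do not depend on the graph.

We then sharpen the three bounds of \cite{LSS} quoted above. At their threshold for degree $D$, the optimal density is asymptotic to $\ln D/D$. For small $q$, the correct exponent is the reciprocal of the Hall ratio of the graph, so it is $1/2$ on $\ZZ^d$ in every dimension. On $\Fuzz$, Temmel's upper bound for the jump is asymptotically the truth.

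Section \ref{sec:setup} fixes notation and section \ref{sec:shearer} collects known facts about Shearer's measure. The main results are stated in section \ref{sec:main} and proved in section \ref{sec:proofs}. Sections \ref{sec:high} and \ref{sec:fuzz} treat small $q$ and the graph $\Fuzz$, respectively.

\section{Setting and problem statement}
\label{sec:setup}

Throughout, $G=(V,E)$ is countable and locally finite, and $G(W)$ is the subgraph induced by $W\subseteq V$. We write $\Nb(v)$ for the set of neighbours of $v$. The set $\Nb_1(W)$ consists of $W$ and all neighbours of its vertices, and $\partial W:=\Nb_1(W)\setminus W$. A set of vertices is \emph{independent} if it spans no edge. We abbreviate $W\cup\{v\}$ to $W+v$ and $W\setminus\{v\}$ to $W-v$. For a vector $\vec x$ and a finite set $W$ put $x^W:=\prod_{v\in W}x_v$. Scalars stand for constant vectors, and $q_v:=1-p_v$.

A BRF is a random element $Y$ of $\{0,1\}^V$. Its \emph{zero set} is
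\[
 B:=\{v\in V: Y_v=0\}.
\]
Random subsets of $V$ are identified with their indicator fields. The law of the BPF with marginals $\vec c$ is $\Pi_{\vec c}$. We write $Y\gest Z$ if $\EE f(Y)\ge\EE f(Z)$ for all continuous increasing $f$. Thus $Y\gest\Pi_{\vec c}$ is the same as $B\lest\Pi_{1-\vec c}$.

The \emph{weak dependency class} $\Weak G(\vec p)$ consists of the BRFs with
\begin{equation}\label{eq:weak}
 \PP(Y_v=0\mid Y_{V\setminus\Nb_1(v)})\le q_v\quad\text{almost surely, for all }v\in V.
\end{equation}
Restriction to $W$ maps $\Weak G(\vec p)$ into $\Weak{G(W)}(\vec p)$. The \emph{strong dependency class} $\Strong G(\vec p)\subseteq\Weak G(\vec p)$ consists of the BRFs with marginals $\vec p$ for which $Y_U$ and $Y_W$ are independent whenever $U\cap\Nb_1(W)=\emptyset$.

For a class $C$ of BRFs let
\[
 \Sigma(C):=\{\vec c\in[0,1]^V: Y\gest\Pi_{\vec c}\text{ for all }Y\in C\}.
\]
Our problem is to find large elements of $\Sigma(\Weak G(\vec p))$. For constant $p$ we denote by
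\[
 \sw G(p)\le\sst G(p)
\]
the largest constants in $\Sigma(\Weak G(p))$ and $\Sigma(\Strong G(p))$.

\section{Background on Shearer's measure}
\label{sec:shearer}

The material of this section is from \cite{Shearer,ScottSokal,Temmel}. For finite $W\subseteq V$ define
\[
 \Xi_W:=\sum_{J\subseteq W\text{ independent}}(-1)^{|J|}q^J.
\]
Splitting the sum at a vertex $v\in W$ gives the \emph{fundamental identity}
\begin{equation}\label{eq:fund}
 \Xi_W=\Xi_{W-v}-q_v\,\Xi_{W\setminus\Nb_1(v)}.
\end{equation}
Let $\Psh G$ be the set of $\vec p$ for which all $\Xi_W$ are non-negative. We call the set $\Pint G$ on which they are all positive \emph{Shearer's region}.

For $\vec p\in\Psh G$ exactly one law in $\Strong G(\vec p)$ has an almost surely independent zero set. This is \emph{Shearer's measure} $\mu_{G,\vec p}$, and we reserve the letter $I$ for its zero set. If $J$ and $S$ are finite and disjoint and $J$ is independent, then
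\begin{equation}\label{eq:cyl}
 \PP(J\subseteq I,\ I\cap S=\emptyset)=q^J\,\Xi_{S\setminus\Nb_1(J)}.
\end{equation}
\emph{Shearer's lemma} states that every $Y\in\Weak G(\vec p)$ satisfies
\begin{equation}\label{eq:shearer}
 \PP(B\cap W\ne\emptyset)\le\PP(I\cap W\neq\emptyset)\quad\text{for all finite }W.
\end{equation}

For $\vec p\in\Pint G$, finite $W$ and $v\notin W$ put
\begin{equation}\label{eq:alpha}
 \alpha_W^v:=\frac{\Xi_{W+v}}{\Xi_W}=1-q_v\frac{\Xi_{W\setminus\Nb(v)}}{\Xi_W}.
\end{equation}
Following \cite{Temmel}, an element of $\Nb(v)\setminus W$ is an \emph{escape} of $(W,v)$.

\begin{Lem}[{\cite[section 5.3]{Temmel}}]\label{lem:alpha}
Let $\vec p\in\Pint G$. Then $0<\alpha_W^v\le p_v$, and $\alpha_W^v$ is non-increasing in $W$. If $w$ is an escape of $(W,v)$, then $\alpha_W^v\ge q_w$.
\end{Lem}

Deleting the vertices of a set $M$ one by one writes $\Xi_W/\Xi_{W\setminus M}$ as a product of ratios \eqref{eq:alpha}. Comparing such products factor by factor, lemma \ref{lem:alpha} gives
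\begin{equation}\label{eq:mono}
 \frac{\Xi_{U\setminus M}}{\Xi_U}\le\frac{\Xi_{W\setminus M}}{\Xi_W}\qquad\text{for all finite }U\subseteq W\text{ and all }M.
\end{equation}

\begin{Lem}[{\cite{Shearer}; see also the last section of the extended version of \cite{Temmel}}]\label{lem:degree}
Let $G$ be infinite and connected with degrees at most $D\ge2$, and let $q\le q_D:=(D-1)^{D-1}/D^D$. Then $p\in\Pint G$, and $\alpha_W^v\ge1-1/D$ whenever $(W,v)$ has an escape.
\end{Lem}

The result we improve is the following.

\begin{Thm}[Temmel {\cite[section 4]{Temmel}}]\label{thm:temmel}
The set $\Sigma(\Weak G(\vec p))$ contains a vector with positive coordinates if $\vec p\in\Pint G$. Otherwise some member of $\Strong G(\vec p)$ dominates no BPF with positive marginals. If $\vec p\in\Pint G$, all $q_v$ are positive and $G$ is infinite and connected, then one may take the vector with coordinates
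\begin{equation}\label{eq:temmel}
 q_v\min\{q_w:w\in\Nb(v)\}.
\end{equation}
\end{Thm}

\section{Main results and discussion}
\label{sec:main}

A vertex with $q_v=0$ is almost surely open. It can be given density $1$ and deleted, so nothing is lost by assuming $q_v>0$ in our main theorem.

\begin{Thm}\label{thm:main}
Let $G$ be locally finite and let $\vec p\in\Pint G$ with all $q_v>0$. Choose a root in each finite component of $G$. For every vertex $v$ which is not a root put
\begin{equation}\label{eq:main}
 c_v:=\min\{p_wq_w: w\in\Nb_1(v)\}.
\end{equation}
For the root $v$ of a finite component $C$ put $c_v:=\min\{p_vq_v,a(1-a)\}$, where $a:=\Xi_C/\Xi_{C-v}$. Then all $c_v$ are positive and $\vec c\in\Sigma(\Weak G(\vec p))$.

In particular, $\sw G(p)\ge pq$ on every infinite connected graph with $p\in\Pint G$.
\end{Thm}

The proof is in section \ref{sec:domination}. It does not use theorem \ref{thm:temmel}, and so reproves its first assertion. Adjacent vertices satisfy $q_v+q_w<1$ in Shearer's region. Hence both $p_vq_v$ and $p_wq_w$ exceed $q_vq_w$, and \eqref{eq:main} is strictly larger than \eqref{eq:temmel} at every vertex. In the homogeneous case the gain is the factor $p/q$, and no further constant factor can be gained for small $q$:

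\begin{Thm}\label{thm:sharp}
For $m\ge2$ let $G_m$ be the complete graph on $m+1$ vertices with an infinite ray attached to one of them, and let $q:=(m-1)/m^2$. Then $p\in\Pint{G_m}$ and
\[
 q-q^2\le\sw{G_m}(p)\le\sst{G_m}(p)\le\frac1m\le q+4q^2.
\]
\end{Thm}

Theorem \ref{thm:main} comes from an extremal property of Shearer's measure. The relation $B\lest I$ is false in general, because $B$ may contain two adjacent vertices and $I$ may not. This turns out to be the only obstruction.

\begin{Thm}\label{thm:max}
Let $\vec p\in\Psh G$ and $Y\in\Weak G(\vec p)$. For every family $\Fam$ of finite independent sets,
\begin{equation}\label{eq:max}
 \PP(B\text{ contains a member of }\Fam)\le\PP(I\text{ contains a member of }\Fam).
\end{equation}
Consequently, every random independent set $J\subseteq B$ satisfies $J\lest I$.
\end{Thm}

The choice of $J$ may depend on all of $Y$ and on further randomness. Shearer's lemma \eqref{eq:shearer} is the case of \eqref{eq:max} in which $\Fam$ consists of singletons. Domination under arbitrary selections is also the subject of the lifting theorem of Martineau, Poudevigne \& Rax \cite{MPR}, where one site is selected in each block of a partition.

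\subsection{Bounds in terms of the degree}

In the smaller range $q\le q_D$, the density $(D-1)/D^2$ of \cite[theorem 1.3]{LSS} exceeds $pq$. There our construction, with other parameters, gains a factor of order $\ln D$ over \cite{LSS}.

\begin{Thm}\label{thm:degree}
Let $s_D$ be the infimum of $\sw G(1-q_D)$ over all infinite connected graphs with degrees at most $D$. Then, as $D\to\infty$,
\[
 \frac{\ln D-2\ln\ln D-O(1)}{D}\le s_D\le\frac{\ln D+1}{D}.
\]
The same bounds hold for the strong class.
\end{Thm}

The weak class shrinks as $\vec p$ grows, so each lower bound above persists for larger $\vec p$. None of them tends to $1$ with $p$. That regime is covered by theorem \ref{thm:high}.

\section{Proofs}
\label{sec:proofs}

After recalling some tools, we prove the upper bounds in section \ref{sec:upper} and theorem \ref{thm:max} in section \ref{sec:zeros}. Section \ref{sec:domination} builds a field lying below the whole weak class and deduces the lower bounds from it.

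\subsection{Tools for stochastic domination}

We use three standard facts. First, domination holds as soon as it holds for the restrictions to all finite sets. Second, let $V$ be finite and totally ordered, and put $W_v:=\{u:u<v\}$. If a random set $H$ satisfies
\begin{equation}\label{eq:russo}
 \PP(v\in H\mid H\cap W_v=S)\ge c_v
\end{equation}
whenever the condition has positive probability, then $H\gest\Pi_{\vec c}$ \cite[lemma 1]{Russo}, \cite[lemma 1.1]{LSS}. Third, $Y\gest\Pi_c$ implies, for finite $W$, that
\begin{equation}\label{eq:test}
 \PP(B\cap W=\emptyset)\ge c^{|W|}\qquad\text{and}\qquad\PP(W\subseteq B)\le(1-c)^{|W|}.
\end{equation}

\subsection{Upper bounds}
\label{sec:upper}

The next example was used for $\Fuzz$ in \cite[section 7]{Temmel}.

\begin{Lem}\label{lem:clique}
If $G$ contains a clique with $n$ vertices, then $\sst G(p)\le1-q^{1/n}$.
\end{Lem}

\begin{proof}
Use one Bernoulli($p$) variable for the entire clique and independent ones elsewhere. This field lies in $\Strong G(p)$. Apply the second inequality of \eqref{eq:test} to the clique.
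\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
Let the clique be $\{u_1,\dots,u_m,v_0\}$ and the ray $v_0,v_1,\dots$. For $n\geq 0$ put $A_n:=\{u_1,\dots,u_m\}\cup\{v_j:j<n\}$. Evaluate $\Xi$ with a parameter $s\in[0,q]$ in place of $q$. By \eqref{eq:fund}, $\Xi_{A_n}=b_0\cdots b_n$, where
\[
 b_0=1-ms,\qquad b_{j+1}=1-s/b_j.
\]
Since $1-mq=1/m$, induction gives $b_j\ge1/m$, with equality for $s=q$.

Suppose that some $\Xi_U$ with $U\subseteq A_n$ vanishes in $[0,q]$, and take the smallest $s$ at which this happens for some such $U$. At $s$ all these polynomials are non-negative, so \eqref{eq:fund} gives $\Xi_{A_n}\le\Xi_U=0$. This is a contradiction, and therefore $p\in\Pint{G_m}$.

If $\mu_{G_m,p}\gest\Pi_c$, then \eqref{eq:test} yields $c^{m+n}\le m^{-n-1}$ for all $n$. Thus $c\le1/m$. Moreover $1/m=q+m^{-2}\le q+4q^2$. The lower bound is theorem \ref{thm:main}.
\end{proof}

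\subsection{Independent sets of zeros}
\label{sec:zeros}

The usual proof of Shearer's lemma shows that $\PP(B\cap W=\emptyset)/\Xi_W$ increases with $W$; see \cite{HV} for a short account. We apply this scheme to the difference of the two sides of \eqref{eq:max}, for all families at once.

\begin{proof}[Proof of theorem \ref{thm:max}]
Assume first that $\vec p\in\Pint G$. For finite $W$ let $\mathcal A_W(\Fam)$ be the collection of those $X\subseteq V$ for which $X\cap W$ contains a member of $\Fam$. Put
\[
 \delta_W(\Fam):=\PP(I\in\mathcal A_W(\Fam))-\PP(B\in\mathcal A_W(\Fam)).
\]
Then $\delta_\emptyset(\Fam)=0$. Fix $v\in W$ and set
\[
 W':=W\setminus\Nb_1(v),\qquad\Fam':=\{J-v:J\in\Fam\}.
\]
The members of $\Fam'$ are independent, and $\mathcal A_{W'}(\Fam)\subseteq\mathcal A_{W'}(\Fam')$. For every $X\subseteq V$,
\begin{equation}\label{eq:pivotal}
 X\in\mathcal A_W(\Fam)\setminus\mathcal A_{W-v}(\Fam)
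 \quad\Longrightarrow\quad
 v\in X\text{ and }X\in\mathcal A_{W'}(\Fam')\setminus\mathcal A_{W'}(\Fam).
\end{equation}
Indeed, a member $J\subseteq X\cap W$ of $\Fam$ must contain $v$, and $J-v\subseteq W'$ because $J$ is independent. Also $\mathcal A_{W'}(\Fam)\subseteq\mathcal A_{W-v}(\Fam)$. If $X$ is itself independent, the converse of \eqref{eq:pivotal} holds too, since then $v\in X$ forces $X\cap(W-v)=X\cap W'$.

The last condition in \eqref{eq:pivotal} involves only $X\cap W'$. So \eqref{eq:weak} gives
\[
 \PP(B\in\mathcal A_W(\Fam))-\PP(B\in\mathcal A_{W-v}(\Fam))
 \le q_v\big[\PP(B\in\mathcal A_{W'}(\Fam'))-\PP(B\in\mathcal A_{W'}(\Fam))\big].
\]
For $I$ in place of $B$ this is an equality, because $I$ is an independent set and $\mu_{G,\vec p}\in\Strong G(\vec p)$. Subtracting,
\begin{equation}\label{eq:super}
 \delta_W(\Fam)\ge\delta_{W-v}(\Fam)-q_v\,\delta_{W'}(\Fam)+q_v\,\delta_{W'}(\Fam').
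\end{equation}

We show by induction on $|W|$ that, for all $v\in W$ and all $\Fam$,
\begin{equation}\label{eq:ratio}
 \frac{\delta_W(\Fam)}{\Xi_W}\ge\frac{\delta_{W-v}(\Fam)}{\Xi_{W-v}}.
\end{equation}
Apply the induction hypothesis along a chain from $\emptyset$ to $W'$, and along one from $W'$ to $W-v$. This gives
\[
 \delta_{W'}(\Fam')\ge0\qquad\text{and}\qquad
 \delta_{W'}(\Fam)\le\frac{\Xi_{W'}}{\Xi_{W-v}}\,\delta_{W-v}(\Fam).
\]
Inserting both into \eqref{eq:super} and using \eqref{eq:fund} proves \eqref{eq:ratio}. Hence $\delta_W(\Fam)\ge0$ for all finite $W$.

For general $\vec p\in\Psh G$, retain each element of $B$ and of $I$ independently with probability $s<1$. We obtain the zero sets of a field in the weak class and of Shearer's measure, both with $s\vec q$ in place of $\vec q$. For these parameters $\Xi_W\ge(1-s)^{|W|}>0$. Letting $s\to1$ gives $\delta_W(\Fam)\ge0$ again. Now \eqref{eq:max} follows as $W$ increases to $V$.

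Finally, let $J\subseteq B$ be a random independent set, let $W$ be finite, and let $\mathcal U$ be an up-set of subsets of $W$. Take for $\Fam$ the independent members of $\mathcal U$. Then
\[
 \PP(J\cap W\in\mathcal U)\le\PP(B\in\mathcal A_W(\Fam))\le\PP(I\in\mathcal A_W(\Fam))\le\PP(I\cap W\in\mathcal U).\qedhere
\]
\end{proof}

\subsection{Domination}
\label{sec:domination}

In the three propositions of this section, $V$ is finite and totally ordered and $\vec p\in\Pint G$. For $X\subseteq V$ let
\[
 X^+:=X\cup\{w: w\in\Nb(u)\text{ and }w>u\text{ for some }u\in X\}.
\]
Fix $\vec t\in[0,1)^V$ and let $T$ have law $\Pi_{\vec t}$, independently of $I$. Define
\begin{equation}\label{eq:H}
 K:=I\cap T,\qquad H:=T\setminus K^+.
\end{equation}
One may think of $T$ as a set of tested vertices. A tested zero of Shearer's measure is discarded together with its later neighbours, and $H$ is what remains.

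\begin{Prop}\label{prop:minorant}
Every $Y\in\Weak G(\vec p)$ satisfies $Y\gest H$.
\end{Prop}

\begin{proof}
Fix $A\subseteq V$. Run through $B\cap A$ in increasing order and accept a vertex if none of its neighbours has been accepted. The accepted set $J$ is independent, and $J\subseteq B\cap A\subseteq J^+$. The map $\phi(X):=A\setminus(X\cap A)^+$ is decreasing, so theorem \ref{thm:max} gives
\[
 V\setminus B\supseteq\phi(J)\gest\phi(I).
\]
The law of $\phi(I)$ is that of $H$ given $T=A$. Average over $A$.
\end{proof}

The advantage of $H$ over $Y$ is that its conditional probabilities can be computed.

\begin{Prop}\label{prop:conditional}
Fix $v\in V$ and write $W:=W_v$. For $A\subseteq W$ put
\begin{equation}\label{eq:R}
 R(A):=\sum_J\frac{t^Jq^J}{(1-t)^{J^+\cap W}}\,\frac{\Xi_{A\setminus\Nb_1(J)}}{\Xi_A},
\end{equation}
where $J$ runs over the independent subsets of $W\cap\Nb(v)$ with $J^+\cap A=\emptyset$, the empty set included. Whenever $\PP(H\cap W=S)>0$,
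\begin{equation}\label{eq:conditional}
 \PP(v\in H\mid H\cap W=S)\ge\min_{A\subseteq W}\frac{t_v\,\alpha_A^v}{R(A)}.
\end{equation}
\end{Prop}

\begin{proof}
For $L\subseteq W$ consider the event $E_L:=\{H\cap W=S,\ K\cap W=L\}$. It is null unless $L$ is independent and $L^+\cap S=\emptyset$. Call such sets $L$ admissible. As $W$ is an initial segment, $K^+\cap W=(K\cap W)^+\cap W$. Hence, for admissible $L$, the event $E_L$ says that
\[
 S\cup L\subseteq T,\qquad T\cap\big(W\setminus(S\cup L^+)\big)=\emptyset,\qquad L\subseteq I,\qquad I\cap S=\emptyset.
\]
No condition is needed on $L^+\setminus L$, because $L\subseteq I$ already keeps these vertices out of $I$. By \eqref{eq:cyl},
\begin{equation}\label{eq:weight}
 \PP(E_L)=t^{S\cup L}\,(1-t)^{W\setminus(S\cup L^+)}\,q^L\,\Xi_{S\setminus\Nb_1(L)}.
\end{equation}

Split an admissible $L$ into $J:=L\cap\Nb(v)$ and $L_0:=L\setminus\Nb(v)$, and put $A(L_0):=S\setminus\Nb_1(L_0)$. Then $L_0$ is admissible and $J$ occurs in the sum $R(A(L_0))$. By \eqref{eq:weight}, $\PP(E_L)$ is at most $\PP(E_{L_0})$ times the term of that sum indexed by $J$. Therefore
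\[
 \PP(H\cap W=S)\le\sum_{L_0}\PP(E_{L_0})\,R(A(L_0)),
\]
the sum being over admissible sets disjoint from $\Nb(v)$.

On $E_L$, we have $v\in H$ iff $L\cap\Nb(v)=\emptyset$, $v\in T$ and $v\notin I$. Using \eqref{eq:cyl} once more,
\[
 \PP(v\in H,\ H\cap W=S)=\sum_{L_0}\PP(E_{L_0})\,t_v\,\alpha^v_{A(L_0)}.
\]
A termwise comparison of the two sums gives \eqref{eq:conditional}.
\end{proof}

We now choose $\vec t$ so that \eqref{eq:R} is bounded by a sum of probabilities under Shearer's measure.

\begin{Prop}\label{prop:ordered}
Let $a_v:=\alpha^v_{W_v}$. The vector with coordinates $\min\{p_vq_v,\ a_v(1-a_v)\}$ lies in $\Sigma(\Weak G(\vec p))$.
\end{Prop}

\begin{proof}
Take $t_u:=1-a_u$ for all $u$. Fix $v$, $W:=W_v$ and $A\subseteq W$. We first note that
\begin{equation}\label{eq:remove}
 \frac1{a^M}\le\frac{\Xi_{W\setminus M}}{\Xi_W}\qquad\text{for all }M\subseteq W.
\end{equation}
To see this, delete the vertices of $M$ from $W$ in decreasing order. When $u$ is deleted, all of $W_u$ is still present. By lemma \ref{lem:alpha} the corresponding factor of $\Xi_W/\Xi_{W\setminus M}$ is at most $a_u$.

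Let $J$ occur in \eqref{eq:R}, so that $A\subseteq W\setminus J^+$. By $t^J\le1$, \eqref{eq:remove} and \eqref{eq:mono}, its term is at most
\[
 q^J\,\frac{\Xi_{W\setminus J^+}}{\Xi_W}\,\frac{\Xi_{W\setminus\Nb_1(J)}}{\Xi_{W\setminus J^+}}
 =\frac{\PP(I\cap W=J)}{\Xi_W}.
\]
Every such $J$ lies in $U:=(W\cap\Nb(v))\setminus A$. Summing,
\begin{equation}\label{eq:Rbound}
 R(A)\le\frac{\PP(I\cap W\subseteq U)}{\Xi_W}=\frac{\Xi_{W\setminus U}}{\Xi_W}.
\end{equation}
Put $\xi:=1-\alpha_A^v$. Since $A\subseteq W\setminus U$ and $U\subseteq\Nb(v)$, \eqref{eq:alpha} and \eqref{eq:mono} give
\begin{equation}\label{eq:xibound}
 \xi=q_v\frac{\Xi_{A\setminus\Nb(v)}}{\Xi_A}\le q_v\frac{\Xi_{W\setminus\Nb(v)}}{\Xi_{W\setminus U}}.
\end{equation}
In the product of \eqref{eq:Rbound} and \eqref{eq:xibound} the set $U$ cancels:
\[
 \xi\,R(A)\le q_v\frac{\Xi_{W\setminus\Nb(v)}}{\Xi_W}=1-a_v=t_v.
\]
Thus $t_v\alpha_A^v/R(A)\ge\xi(1-\xi)$. By lemma \ref{lem:alpha} we have $q_v\le\xi\le1-a_v$, so concavity yields $\xi(1-\xi)\ge\min\{p_vq_v,a_v(1-a_v)\}$. Conclude with proposition \ref{prop:conditional}, criterion \eqref{eq:russo} and proposition \ref{prop:minorant}.
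\end{proof}

To pass to arbitrary graphs we order the vertices so that they have escapes, as in \cite[section 5.4]{Temmel}.

\begin{proof}[Proof of theorem \ref{thm:main}]
It suffices to prove domination on each finite set $F\subseteq V$ which contains every finite component that it meets. Let $O$ consist of the roots and of $V\setminus F$. Every vertex of $F$ is at finite distance from $O$. Order $F$ by decreasing distance from $O$, breaking ties arbitrarily, and apply proposition \ref{prop:ordered} to $G(F)$.

If $v\in F$ is not a root, it has a neighbour $w$ closer to $O$. This neighbour is an escape of $(W_v,v)$ in $G$. Lemma \ref{lem:alpha} gives $q_w\le a_v\le p_v$, and concavity gives
\[
 a_v(1-a_v)\ge\min\{p_wq_w,p_vq_v\}\ge c_v.
\]
If $v$ is the root of $C$, it is the last vertex of $C$. Since $\Xi$ factorises over components, $a_v=\Xi_C/\Xi_{C-v}$. In both cases proposition \ref{prop:ordered} gives at least $c_v$. Positivity follows from $0<a_v\le p_v<1$ for all $v$.
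\end{proof}

\begin{proof}[Proof of theorem \ref{thm:degree}]
Let $q=q_D$. Order a finite set $F$ as in the preceding proof and take a constant $t\in(0,1)$ in \eqref{eq:H}. In \eqref{eq:conditional}, the pair $(A,v)$ has an escape in $G$, so $\alpha_A^v\ge1-1/D$ by lemma \ref{lem:degree}.

Let $J$ occur in \eqref{eq:R}. Each vertex of $J$ is adjacent to $v\notin W$ and so has at most $D-1$ neighbours in $W$. Hence $|J^+\cap W|\le D|J|$. Also $\Xi_A/\Xi_{A\setminus\Nb_1(J)}$ is a product of at most $(D-1)|J|$ ratios \eqref{eq:alpha}, each of which has an escape in $J$. As $q_D(1-1/D)^{-(D-1)}=1/D$, we get
\[
 R(A)\le\Big(1+\frac{t}{D(1-t)^D}\Big)^D\le\exp\big(t(1-t)^{-D}\big).
\]
Propositions \ref{prop:minorant} and \ref{prop:conditional} and criterion \eqref{eq:russo} now give
\[
 \sw G(1-q_D)\ge(1-1/D)\,t\,\exp\big(-t(1-t)^{-D}\big).
\]
For large $D$ define $t$ by $(1-t)^{-D}=D/(\ln D)^2$. Then $Dt=\ln D-2\ln\ln D-o(1)$ and $t(1-t)^{-D}\le1/\ln D$. The lower bound follows.

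The graph $G_{D-1}$ of theorem \ref{thm:sharp} has maximal degree $D$ and contains a clique with $D$ vertices. Since $q_D\ge1/(eD)$, lemma \ref{lem:clique} bounds its dominated density by $1-q_D^{1/D}\le(\ln D+1)/D$.
\end{proof}

\section{The high density case}
\label{sec:high}

For small $q$ it is wasteful to discard all later neighbours of a zero. The relevant quantity is then the cost of a connected set of zeros. Let $\iota(W)$ be the largest size of an independent subset of $W$. The \emph{Hall ratio} of $G$ is
\[
 \rho:=\sup\{|W|/\iota(W): W\subseteq V\text{ finite and non-empty}\}.
\]
It lies between the clique number $\omega$ and the chromatic number $\chi$.

\begin{Thm}\label{thm:high}
Let $G$ have degrees at most $D\ge1$, and suppose that $0<\varepsilon:=q^{1/\rho}\le1/(4D)$. Then
\begin{equation}\label{eq:high}
 2^{-D-1}\varepsilon\le1-\sw G(p)\le\varepsilon+4D\varepsilon^2.
\end{equation}
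If $\rho=\omega$, and in particular if $\chi=\omega$, then
\begin{equation}\label{eq:highperfect}
 \varepsilon\le1-\sst G(p)\le1-\sw G(p)\le\varepsilon+4D\varepsilon^2.
\end{equation}
\end{Thm}

\begin{Rem}
For the nearest neighbour graph of $\ZZ^d$, the optimal density is $1-\sqrt q+O(dq)$. The bound of \cite[theorem 1.3]{LSS} is $1-O(q^{1/(2d)})$. Estimate \eqref{eq:highperfect} also covers $k$-dependent fields on $\ZZ^d$ in the supremum norm, where $\chi=\omega=(k+1)^d$, and $1$-independent bond percolation on $\ZZ^d$, where $\chi=\omega=2d$.
\end{Rem}

The theorem follows from a criterion which applies to any random set. The right side of \eqref{eq:cluster} is the probability that $C$ is a cluster of a set with law $\Pi_{\vec r}$.

\begin{Prop}\label{prop:cluster}
Let $B$ be a random subset of $V$ and let $\vec r\in[0,1]^V$. Suppose that, for every finite non-empty connected $C\subseteq V$,
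\begin{equation}\label{eq:cluster}
 \PP\big(C\subseteq B\mid B\setminus\Nb_1(C)\big)\le r^C(1-r)^{\partial C}\quad\text{almost surely}.
\end{equation}
Then $B\lest\Pi_{\vec r}$.
\end{Prop}

\begin{proof}
Let $Z$ have law $\Pi_{\vec r}$, independently of $B$. We replace $B$ by $Z$ one cluster at a time. For finite sets $U\subseteq W$, let $Q_W(U)$ be the union of the components of $G(Z\cap W)$ which meet $U$. Define the explored set and the hybrid configuration by
\begin{align*}
 X_W(U)&:=W\cap\big(U\cup\Nb_1(Q_W(U))\big),\\
 M_W(U)&:=Q_W(U)\cup\big((B\cap W)\setminus X_W(U)\big).
\end{align*}
Then $M_W(\emptyset)=B\cap W$ and $M_W(W)=Z\cap W$. It is therefore enough to prove
\begin{equation}\label{eq:hybrid}
 B\cap W\lest M_W(U)\qquad\text{for all }U\subseteq W.
\end{equation}
We use induction on $|W|$. The case $U=\emptyset$ is trivial.

Suppose first that $U=\{v\}$. Let $f$ be increasing and put $\nabla f(S):=f(S+v)-f(S-v)\ge0$. The set $M':=M_{W-v}(\Nb(v)\cap W)$ is independent of the event $\{v\in Z\}$. The hybrid $M:=M_W(\{v\})$ equals $M'+v$ on this event and $B\cap(W-v)$ off it. By the induction hypothesis for $M'$,
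\begin{align}
 \EE f(M)&=(1-r_v)\,\EE f(B\cap(W-v))+r_v\,\EE f(M')+\EE\big[\One{v\in Z}\nabla f(M)\big]\notag\\
 &\ge\EE f(B\cap(W-v))+\EE\big[\One{v\in Z}\nabla f(M)\big].\label{eq:step}
\end{align}
For connected $C$ with $v\in C\subseteq W$ put
\[
 g_C:=\nabla f\big(C\cup((B\cap W)\setminus\Nb_1(C))\big).
\]
This is a non-negative function of $B\setminus\Nb_1(C)$. Decomposing according to $Q_W(\{v\})$ and applying \eqref{eq:cluster}, we find
\begin{align*}
 \EE\big[\One{v\in Z}\nabla f(M)\big]
 &=\sum_Cr^C(1-r)^{\partial C\cap W}\,\EE g_C\\
 &\ge\sum_C\EE\big[\One{C\subseteq B}\,g_C\big]
 \ge\EE\big[\One{v\in B}\nabla f(B\cap W)\big].
\end{align*}
In the last step we kept only the term in which $C$ is the component of $v$ in $G(B\cap W)$. The final expectation equals $\EE f(B\cap W)-\EE f(B\cap(W-v))$. Together with \eqref{eq:step}, this proves \eqref{eq:hybrid} for $U=\{v\}$.

For general $U$ pick $v\in U$ and condition on $Q_W(\{v\})=Q$. This fixes $X:=X_W(\{v\})$, which contains $v$, and the conditioning involves only $Z\cap X$. So the joint law of $B$ and $Z\setminus X$ is unchanged. We have $Z\cap X=Q$, and no edge joins $Q$ to $W\setminus X$. Consequently
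\[
 M_W(\{v\})=Q\cup\big(B\cap(W\setminus X)\big),\qquad M_W(U)=Q\cup M_{W\setminus X}(U\setminus X).
\]
Apply the induction hypothesis to $W\setminus X$ and average over $Q$. This gives $M_W(\{v\})\lest M_W(U)$, and \eqref{eq:hybrid} follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:high}]
Put $r:=\varepsilon+4D\varepsilon^2\le2\varepsilon$. Then $r(1-r)^D\ge r-Dr^2\ge\varepsilon$. Let $Y\in\Weak G(p)$ and let $C$ be finite. Apply \eqref{eq:weak} successively to the vertices of a largest independent subset of $C$. As $|\partial C|\le D|C|$, we get
\[
 \PP\big(C\subseteq B\mid B\setminus\Nb_1(C)\big)\le q^{\iota(C)}\le\varepsilon^{|C|}\le r^{|C|}(1-r)^{|\partial C|}.
\]
Proposition \ref{prop:cluster} gives the upper bound in \eqref{eq:high}. With lemma \ref{lem:clique} it gives \eqref{eq:highperfect}.

For the lower bound in \eqref{eq:high} fix a finite non-empty $W$ and put $\lambda:=2^{-D}q$. Let $B\subseteq W$ be random, with $\PP(B=S)$ proportional to $\lambda^{\iota(S)}$. Fix $v\in W$ and $S\subseteq W\setminus\Nb_1(v)$. At most $2^D$ subsets of $W$ contain $v$ and agree with $S$ outside $\Nb_1(v)$. Each has weight at most $\lambda^{\iota(S)+1}$, while $S$ itself has weight $\lambda^{\iota(S)}$. Thus \eqref{eq:weak} holds. The total weight is at most $2^{|W|}$, so \eqref{eq:test} yields
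\[
 1-\sw G(p)\ge\PP(B=W)^{1/|W|}\ge\tfrac12\lambda^{\iota(W)/|W|}.
\]
The supremum over $W$ of the right side is $\frac12\lambda^{1/\rho}\ge2^{-D-1}\varepsilon$.
\end{proof}

\section{The size of the jump on \texorpdfstring{$\Fuzz$}{the k-fuzz of the integers}}
\label{sec:fuzz}

Let $k\ge1$. On $\Fuzz$ a positive density is dominated exactly when $q\le q_*:=k^k/(k+1)^{k+1}$ \cite{LSS}. The value of $\sw\Fuzz$ at $p_*:=1-q_*$ is the \emph{jump}. Liggett, Schonmann \& Stacey bounded it from below by $k/(k+1)^2$ and conjectured the value $k/(k+1)$. Temmel \cite[section 7]{Temmel} refuted this with the example of lemma \ref{lem:clique}. We show that his example is asymptotically extremal at $p_*$, and exactly extremal for small $q$.

\begin{Thm}\label{thm:fuzz}
Let $0<q\le q_*$, and let $x\in(0,\frac1{k+1}]$ solve $x(1-x)^k=q$. Then
\begin{equation}\label{eq:fuzz}
 1-x^{1/(k+1)}\le\sw\Fuzz(p)\le\sst\Fuzz(p)\le1-q^{1/(k+1)}.
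\end{equation}
If $q\le2^{-(k+1)}$, the last two inequalities are equalities. In particular the jump equals $1/2$ for $k=1$, and as $k\to\infty$,
\begin{equation}\label{eq:jump}
 \frac{\ln(k+1)-o(1)}{k+1}\le\sw\Fuzz(p_*)\le\sst\Fuzz(p_*)\le\frac{\ln(k+1)+1}{k+1}.
\end{equation}
\end{Thm}

The proof tests sites from left to right. As in the standard coupling behind \eqref{eq:russo}, extra randomness makes all tests fail with the same probability. A \emph{schedule} is a deterministic rule which selects integers $n_1<n_2<\dots$, where $n_i$ is a function of the earlier outcomes $\eta_1,\dots,\eta_{i-1}\in\{0,1\}$. We call the outcome $1$ a success and $0$ a failure.

\begin{Lem}\label{lem:schedule}
Let $y\in(0,1)$, $\pi(0):=y$ and $\pi(1):=1-y$. Suppose that a schedule satisfies
\begin{equation}\label{eq:schedule}
 q\le y\prod_{j<i:\ n_j\ge n_i-k}\pi(\eta_j)
\end{equation}
for every $i$ and all earlier outcomes. Then each $Y\in\Weak\Fuzz(p)$ can be coupled with i.i.d.\ outcomes of law $\pi$ in such a way that $\eta_i\le Y_{n_i}$ for all $i$.
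\end{Lem}

\begin{proof}
Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $[0,1]$ and independent of $Y$. We construct $\eta_i$ recursively, as a function of the earlier outcomes, $Y_{n_i}$ and $U_i$.

Fix $h\in\{0,1\}^{i-1}$ and let $E_h$ be the event that the first $i-1$ outcomes are $h$. The word $h$ determines $n_1,\dots,n_i$. Let $h'$ be its prefix formed by the tests with $n_j<n_i-k$. Then $E_{h'}$ depends only on the uniform variables and on $Y$ outside $\Nb_1(n_i)$. By \eqref{eq:weak}, \eqref{eq:schedule} and the law of the earlier outcomes,
\[
 \PP(Y_{n_i}=0,\ E_h)\le q\,\PP(E_{h'})\le y\,\PP(E_h).
\]
So $\beta_h:=\PP(Y_{n_i}=1\mid E_h)\ge1-y$. On $E_h$ set $\eta_i:=Y_{n_i}\One{U_i\le(1-y)/\beta_h}$. Given $E_h$, this variable has law $\pi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fuzz}]
The upper bound in \eqref{eq:fuzz} is lemma \ref{lem:clique}. The class $\Weak\Fuzz(p)$ is invariant under translations, so it suffices to prove the lower bounds on the positive integers.

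Put $r:=x^{1/(k+1)}$ and fix $\ell_1,\ell_2,\dots\in\{1,\dots,k+1\}$. Consider the following schedule. Start at $n_1=\ell_1$. After a failure advance by $k+1$, and after the $j$-th success advance by $\ell_{j+1}$. At most $k$ earlier tests lie within distance $k$ of a given one, and all of them are successes. Hence \eqref{eq:schedule} holds with $y=x$. By lemma \ref{lem:schedule}, $Y$ dominates the set of successful sites generated by i.i.d.\ outcomes with failure probability $x$.

This remains true after averaging over the $\ell_j$. Take them i.i.d., independent of the outcomes, with
\[
 \PP(\ell_j=l)=\frac{(1-r)r^{l-1}}{1-x},\qquad1\le l\le k+1.
\]
The gaps between successful sites, starting from $0$, are $\ell_j+(k+1)N_j$. Here $N_j$ counts the failures between the $(j-1)$-th and the $j$-th success, so $\PP(N_j=n)=(1-x)x^n$. The gaps are therefore i.i.d., and for $1\le l\le k+1$ and $n\ge0$,
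\[
 \PP\big(\ell_j+(k+1)N_j=l+(k+1)n\big)=(1-r)\,r^{l+(k+1)n-1}.
\]
This is the geometric law. So the successful sites have law $\Pi_{1-r}$, which proves \eqref{eq:fuzz}.

If $q\le2^{-(k+1)}$, take the schedule $n_i=i$ and $y:=q^{1/(k+1)}\le1/2$. Both values of $\pi$ are at least $y$, so \eqref{eq:schedule} holds and $Y\gest\Pi_{1-y}$. For $k=1$ this includes $q_*=1/4$.

At $q=q_*$ we have $x=1/(k+1)$ and $q\ge1/(e(k+1))$. Now \eqref{eq:jump} follows from \eqref{eq:fuzz} and $z-z^2/2\le1-e^{-z}\le z$ for $z\ge0$.
\end{proof}

\begin{Rem}
For $k\ge2$ the upper bound in \eqref{eq:fuzz} at $q_*$ is smaller than $k/(k+1)$. The conjectured value of the jump is thus correct precisely for $k=1$. We have not determined $\sw\Fuzz(p)$ exactly for $k\ge2$ and $2^{-(k+1)}<q\le q_*$. In that range the two bounds in \eqref{eq:fuzz} differ by $x^{1/(k+1)}\big(1-(1-x)^{k/(k+1)}\big)\le x\le eq$.
\end{Rem}

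\begin{thebibliography}{9}

\bibitem{AP}
P.~Antal and A.~Pisztora.
On the chemical distance for supercritical Bernoulli percolation.
\emph{Ann. Probab.} 24 (1996), 1036--1048.

\bibitem{HV}
N.~J.~A. Harvey and J.~Vondr\'ak.
Short proofs for generalizations of the Lov\'asz Local Lemma: Shearer's condition and cluster expansion.
arXiv:1711.06797.

\bibitem{KSS}
L.~K\"ohler-Schindler and A.~L. Sulser.
Critical probabilities for positively associated, finite-range dependent percolation models.
arXiv:2405.07345.

\bibitem{LSS}
T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey.
Domination by product measures.
\emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{MPR}
S.~Martineau, R.~Poudevigne and P.~Rax.
Stochastic domination and lifts of random variables in percolation theory.
arXiv:2504.02427.

\bibitem{Russo}
L.~Russo.
An approximate zero-one law.
\emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 129--139.

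\bibitem{ScottSokal}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{Shearer}
J.~B. Shearer.
On a problem of Spencer.
\emph{Combinatorica} 5 (1985), 241--245.

\bibitem{Temmel}
C.~Temmel.
Shearer's measure and stochastic domination of product measures.
\emph{J. Theoret. Probab.} 27 (2014), 22--40.
Section numbers refer to the extended version, arXiv:1105.1683.

\end{thebibliography}

\end{document}
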